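\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title[Higher moments of $k$-free numbers]{Higher moments of $k$-free numbers in intervals of nearly maximal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\ell$-th moment of the count of $k$-free numbers in intervals of length $H$ below $x$ is Gaussian for $H\le x^{1-K/k}$, where $K$ depends only on $\ell$. The earlier range stopped below $x^{1/\ell}$, however large $k$ was, and replacing $K$ by $o(1)$ would imply the Riemann hypothesis. We also prove essentially sharp upper bounds for the third and fourth moments that apply to small $k$, and for arithmetic progressions on average over the modulus.
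\end{abstract}

\maketitle

\section{Introduction}

Fix $k\ge2$, and let $\mu_k$ be the indicator function of the $k$-free numbers, those with no divisor $p^k$, $p$ prime. The identity
\begin{equation}\label{conv}
\mu_k(n)=\sum_{d^k\mid n}\mu(d)
\end{equation}
shows that they have density $\zeta(k)^{-1}$. When \eqref{conv} is summed over $H$ consecutive integers, the fluctuations come mostly from $d$ near $H^{1/k}$. One therefore expects them to be normally distributed and of size $H^{1/2k}$.

\subsection{Short Intervals}
For positive integers $n$, $H$, $x$ and $\ell$, put
$$
D(n,H):=\sum_{0\le h<H}\mu_k(n+h)-\frac{H}{\zeta(k)},\qquad
\mathfrak M(x,H,\ell):=\sum_{n\le x}D(n,H)^\ell .
$$
These moments were introduced by Hall \cite{Hall1,Hall2} for $k=2$. The limiting variance satisfies
\begin{equation}\label{variance}
C_2(H):=\lim_{x\to\infty}x^{-1}\mathfrak M(x,H,2)\sim A_kH^{1/k}\qquad(H\to\infty)
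\end{equation}
for a constant $A_k>0$; see \cite{Hall1,Avdeeva,GMR}. For $\ell\ge3$, Nunes \cite[Theorem 1.1]{Nunes} proved that
\begin{equation}\label{sharp}
\mathfrak M(x,H,\ell)\ll_{\eps,k,\ell}x^{1+\eps}H^{\frac{\ell}{2k}}
\end{equation}
in the range
\begin{equation}\label{oldrange}
H\le x^{c_k/\ell},\qquad c_k=\frac{2k(k-1)}{(k+1)(2k-1)}<1 .
\end{equation}
Gorodetsky, Mangerel and Rodgers \cite{GMR} then showed that the moments are asymptotically Gaussian when $H\to\infty$ with $H\le x^{c_k/\ell-\eps}$.

The natural conjecture is that this persists up to $H=x^{1-\eps}$. For $k=\ell=2$ it was made by Keating and Rudnick \cite{KR}, and it is proved in \cite{GMRR} for $H\le x^{6/11-\eps}$. For higher moments, the exponent in \eqref{oldrange} is below $1/\ell$ for every $k$. Our main result has an exponent tending to $1$.

\begin{thm}\label{main}
Let $\ell\ge3$, $K=(4\ell)^{2\ell}$ and $k>K$. Uniformly for $1\le H\le x^{1-K/k}$, we have
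$$
\mathfrak M(x,H,\ell)=\gamma_\ell\,x\,C_2(H)^{\ell/2}+O_{k,\ell}\Big(xH^{\frac{\ell}{2k}-\frac1{k^2}}\Big),
$$
where $\gamma_\ell=1\cdot3\cdots(\ell-1)$ for even $\ell$ and $\gamma_\ell=0$ for odd $\ell$.
\end{thm}

Thus, given $\ell$ and $\eps$, the conjectured formula holds throughout $H\le x^{1-\eps}$ for all but finitely many $k$. A variant of \cite[Theorem 3]{GMRR} shows how hard it would be to improve the order of the defect $K/k$.

\begin{prop}\label{RH}
Let $\ell\ge2$ be even, $k\ge3$ and $0<c\le\frac12-\frac1k$. If \eqref{sharp} holds for all $H\le x^{1-c/k}$, then $\zeta(s)\ne0$ for $\Re s>\frac12+c$. In particular, a range $H\le x^{1-o(1/k)}$, as $k\to\infty$, would imply the Riemann hypothesis.
\end{prop}

The constant $K$ is very large. For upper bounds on the third and fourth moments, a different argument works already for small $k$.

\begin{thm}\label{low}
Let $\ell\in\{3,4\}$ and $k\ge\ell$, and put
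$$
\theta_{k,3}=1-\frac2k,\qquad \theta_{k,4}=1-\frac{2(k-1)}{k^2-3k+4}\ge1-\frac3k .
$$
Then for $1\le H\le x^{\theta_{k,\ell}}$ we have $\sum_{n\le x}|D(n,H)|^\ell\ll_{\eps,k}x^{1+\eps}H^{\frac{\ell}{2k}}$.
\end{thm}

This improves on \eqref{oldrange} in every case it covers. For $(k,\ell)=(3,3)$, $(4,4)$ and $(10,4)$, the exponents $\frac15$, $\frac6{35}$ and $\frac{45}{209}$ become $\frac13$, $\frac14$ and $\frac{28}{37}$. We do not reach the full conjecture for any fixed $k$, and Theorems \ref{main} and \ref{low} say nothing about $k=2$.

\subsection{Arithmetic Progressions}
For $(a,q)=1$, let
$$
E(X,q,a):=\sum_{\substack{n\le X\\ n\equiv a\,(q)}}\mu_k(n)-\frac Xq\prod_{p\nmid q}\Big(1-\frac1{p^k}\Big),
$$
and let $\mathcal M(X,q,\ell)$ be the sum of $E(X,q,a)^\ell$ over the reduced classes $a$ modulo $q$. The analogue of \eqref{sharp} is proved in \cite[Theorem 1.2]{Nunes} for each $q$ with $X/q\le X^{c_k/\ell}$. We allow an average over $q$, as Vaughan \cite{Vaughan} did for the variance. Then $K$ may be replaced by $\ell/2$, and all $k\ge2$ are covered.

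\begin{thm}\label{AP}
Let $k\ge2$, let $\ell\ge4$ be even, and let $1\le Q\le X$ and $H=X/Q$. Suppose that
$$
\text{\rm(a)}\ \ H\le X^{1-\frac{\ell}{2k}}\qquad\text{or}\qquad
\text{\rm(b)}\ \ H\le Q^{c_k'/\ell},\ \text{ where }c_k'=\frac{8k(k-1)}{4k^2-1}.
$$
Then
$$
\sum_{Q<q\le2Q}\mathcal M(X,q,\ell)\ll_{\eps,k,\ell}X^\eps Q^2H^{\frac{\ell}{2k}} .
$$
\end{thm}

As $2c_k<c_k'<2$, the range (b) is always wider than $H\le X^{c_k/\ell}$. For squarefree numbers it reads $H\le X^{16/(15\ell+16)}$, against $H\le X^{4/(9\ell)}$.

\subsection{A Diophantine inequality}
The restriction \eqref{oldrange} comes from counting tuples of $k$-free numbers one shift at a time. We instead expand $D(n,H)$ into waves of frequency $a/d^k$, and must then decide when $\ell$ frequencies can nearly sum to zero. This is the purpose of the following result.

\begin{thm}\label{dioph}
Let $\ell\ge3$, $\kappa=4\ell^5(6\ell^2)^{\ell-1}$ and $k\ge\kappa$. Let $z\ge1$ and $\eta>0$, and let $b_1,\dots,b_\ell$ be real numbers with $|b_i|>z^{k+\kappa}\eta$. Consider the integer solutions of
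\begin{equation}\label{ineq}
\Big|\frac{b_1}{d_1^k}+\dots+\frac{b_\ell}{d_\ell^k}\Big|\le\eta,\qquad1\le d_1,\dots,d_\ell\le z .
\end{equation}
For all but $O_{k,\ell}(z^{\frac\ell2-\frac16})$ of them, the indices can be partitioned into pairs $\{i,j\}$ with $|b_id_i^{-k}+b_jd_j^{-k}|\le z^\kappa\eta$.
\end{thm}

The point is that $\kappa$ does not depend on $k$. Clearing denominators would require a relative precision of about $z^{-k(\ell-1)}$, which leads back to $H\le x^{1/\ell}$.

\subsection{Other counting results}
Theorem \ref{dioph} rests on the determinant method of Bombieri and Pila \cite{BP}, combined with the Yomdin--Gromov parametrization as in Pila--Wilkie \cite{PW} and Marmon \cite{Marmon}. Its closest relatives are the following.

\textbf{Exact equations:} Salberger and Wooley \cite{SW} proved that almost all coincidences between two sums of $s$ positive $k$-th powers are trivial once $k\ge(2s-1)^{4s}$. Our threshold has the same shape.

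\textbf{Inequalities:} Robert and Sargos \cite{RS} gave an essentially sharp bound in four variables, which we use for Theorem \ref{low}. The determinant method was applied to points near a plane curve by Heath-Brown \cite{HB}. Habegger \cite{Habegger} counted rational points near definable sets in any dimension, with an exponent that comes from a \L ojasiewicz inequality and depends on the set. We obtain an exponent independent of $k$ by using instead the integrality of a Wronskian.

\subsection*{Plan of the paper}
Section \ref{prep} collects the tools, the main one being Proposition \ref{cut}. The results stated above are deduced in Section \ref{proofs}. Implied constants may depend on $k$, $\ell$ and $\eps$, and $\eps$ may change from line to line. We write $e(t)=e^{2\pi it}$, and $d\sim z$ for $z<d\le2z$. Square brackets around a list of integers denote their least common multiple. Distances are taken in the maximum norm. We set
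$$
L:=(6\ell^2)^{\ell-1},\qquad\text{so that}\qquad\kappa=4\ell^5L .
$$

\section{Preparatory results}\label{prep}

\subsection{Expanding $D(n,H)$}
Let $\psi(t)=t-\lfloor t\rfloor-\frac12$. For $y\ge0$ put $\Delta(y)=\sum_{d\ge1}\mu(d)\Delta_d(y)$, where
$$
\Delta_d(y)=\Big\lfloor\frac{y+H}{d^k}\Big\rfloor-\Big\lfloor\frac y{d^k}\Big\rfloor-\frac H{d^k}
=\psi\Big(\frac y{d^k}\Big)-\psi\Big(\frac{y+H}{d^k}\Big).
$$
By \eqref{conv}, $\Delta(y)=D(n,H)$ for $n-1\le y<n$. Hence $\mathfrak M(x,H,\ell)=\int_0^x\Delta(y)^\ell dy$. We have $|\Delta_d|\le1$, and $\Delta_d$ has Fourier series $\sum_{a\ne0}c_d(a)e(ay/d^k)$, where
\begin{equation}\label{coef}
c_d(a)=\frac{e(aH/d^k)-1}{2\pi ia},\qquad|c_d(a)|\le\min\Big(\frac1{|a|},\frac H{d^k}\Big).
\end{equation}
We write $\|f\|_p=(x^{-1}\int_0^x|f|^p)^{1/p}$.

\begin{lem}\label{trunc}
Let $p\ge2$ be fixed and $H\le x$. Then $\|\Delta_d\|_p^p\le3H/d^k$. If $d^k\ll x$ and $A\ge1$, then also
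$$
\Big\|\Delta_d(y)-\sum_{0<|a|\le A}c_d(a)e(ay/d^k)\Big\|_p\ll A^{-1/p}.
$$
\end{lem}

\begin{proof}
There are at most $2x/d^k$ multiples of $d^k$ in $(0,x+H]$. Each lies in $(y,y+H]$ for a set of $y$ of measure at most $H$. Thus $\|\Delta_d\|_p^p\le\|\Delta_d\|_1\le3H/d^k$. The second bound follows from the Hausdorff--Young inequality on each period.
\end{proof}

\subsection{Integer points near a semialgebraic set}
A real semialgebraic set has \emph{complexity} at most $C$ if it can be described by at most $C$ polynomial equations and inequalities of degree at most $C$. We use the Yomdin--Gromov lemma in the following form (see \cite[\S5]{PW}). If $Y\subset[0,2]^\ell$ has complexity at most $C$ and dimension at most $f$, then $Y$ is the union of the images of $O_{\ell,C,\nu}(1)$ maps $\phi:(0,1)^f\to Y$ of class $C^\nu$, whose derivatives of order at most $\nu$ are $O(1)$. No constant depends on the coefficients of the polynomials.

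\begin{lem}\label{det}
Let $Y$ be as above, with $f\le\ell-1$. Let $m\ge1$, and let $\mathcal P$ be a set of $R\ge2L\binom{m+f}{f}$ monomials of degree at most $m$ in $\ell$ variables. Let $z$ be large in terms of $\ell,C,m$. Then the points $\bd\in\Z^\ell$ for which $\bd/z$ is within $z^{-3m}$ of a point of $Y$ lie on $O_{\ell,C,m}(z^{f/(2\ell^2)})$ hypersurfaces, each defined by a nontrivial linear combination of the elements of $\mathcal P$.
\end{lem}

\begin{proof}
Take $\nu=6\ell^2m$, and cut $(0,1)^f$ into $O(z^{f/(2\ell^2)})$ cubes of side at most $z^{-1/(2\ell^2)}$. Fix a map $\phi$ and a cube. Consider any $R$ integer points with $\bd_j/z=\phi(\mathbf t_j)+O(z^{-3m})$ and $\mathbf t_j$ in the cube. By Taylor's formula, for $p\in\mathcal P$,
$$
p(\bd_j/z)=T_p(\mathbf t_j)+O(z^{-3m}),
$$
where $T_p$ is a polynomial of degree less than $\nu$. The matrix $(T_p(\mathbf t_j))$ has bounded entries, and its rank is at most $\binom{\nu+f}f\le L\binom{m+f}f\le R/2$. Expanding by multilinearity, we get $\det(p(\bd_j/z))\ll z^{-3mR/2}$. So the integer $\det(p(\bd_j))$ is $O(z^{-mR/2})$, and it vanishes. The vectors $(p(\bd))_{p\in\mathcal P}$ belonging to this map and cube therefore lie in a hyperplane.
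\end{proof}

\subsection{Powers of coordinates on a curve}
For nonzero rational functions $u_1,\dots,u_t$ on a smooth complex projective curve of genus $g$, let $h(u_1:\dots:u_t)=-\sum_v\min_i\operatorname{ord}_vu_i$. Suppose that $t\ge3$, that $u_1+\dots+u_t=0$, that any $t-1$ of the $u_i$ are linearly independent over $\C$, and that all their zeros and poles lie in a finite set $S$. The theorem of Brownawell--Masser \cite{BM} and Voloch \cite{Voloch} implies that
\begin{equation}\label{abc}
h(u_1:\dots:u_t)\le\tfrac12t^2(\#S+2g).
\end{equation}

\begin{lem}\label{indep}
Let $\Gamma\subset\C^\ell$ be an irreducible curve of degree at most $\delta$, and let $k>\ell^3(\ell+\delta)$. If some of the coordinates $y_i$ are nonzero and pairwise non-proportional as functions on $\Gamma$, then their powers $y_i^{-k}$ are linearly independent on $\Gamma$.
\end{lem}

\begin{proof}
Otherwise, after relabelling, there is a minimal relation $\sum_{i\le t}\lambda_iy_i^{-k}=0$, and necessarily $t\ge3$. The map $(y_1:\dots:y_t)$ sends $\Gamma$ to a curve in $\mathbb P^{t-1}$ of degree $\delta'\le\delta$. We work on its normalization, for which $2g\le\delta'^2$.

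The functions $u_i=\lambda_i(y_1/y_i)^k$ have their zeros and poles in a set of at most $t\delta'$ points. Moreover $\delta'=h(y_1:\dots:y_t)\le\sum_i\deg(y_i/y_1)$, so that
$$
h(u_1:\dots:u_t)\ge k\max_i\deg(y_i/y_1)\ge k\delta'/t .
$$
Now \eqref{abc} gives $k\le\frac12t^3(t+\delta')$, a contradiction.
\end{proof}

\subsection{Lowering the dimension}
We keep the notation of Theorem \ref{dioph}. For $I\subset\{1,\dots,\ell\}$, put $F_I(\by)=\sum_{i\in I}b_iy_i^{-k}$, and write $F$ for the full sum.

Let $V\subset\C^\ell$ be an irreducible variety containing a solution of \eqref{ineq}. Declare $i$ and $j$ equivalent if $y_i/y_j$ is constant on $V$, and call the equivalence classes the \emph{blocks} of $V$. Let $\mathcal S(V)$ be the set of solutions $\bd\in V$ of \eqref{ineq} such that
$$
|F_I(\bd)|>z^\kappa\eta\qquad\text{for some block }I .
$$
This set is empty if there is only one block, and in particular if $V$ is a point.

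\begin{prop}\label{cut}
Let $V$ have dimension $n\ge1$ and degree $\delta$, and let $z$ be large in terms of $k,\ell,\delta$. Then $\mathcal S(V)$ is covered by $O_{k,\ell,\delta}(z^{n/(2\ell^2)})$ hypersurfaces of degree $O_{k,\ell,\delta}(1)$, none of which contains $V$.
\end{prop}

\begin{proof}
Suppose first that $\delta>2L$, so that $n\le\ell-1$. A generic linear projection to $\C^{n+1}$ maps $V$ onto a hypersurface of degree $\delta$. Hence, for $m\ge\delta$, at least $\sum_{0\le i<\delta}\binom{m-i+n}n$ monomials of degree at most $m$ are linearly independent on $V$. This number exceeds $2L\binom{m+n}n$ if $m$ is large in terms of $\ell$ and $\delta$. We conclude by Lemma \ref{det}, with $f=n$ and $Y=\{\by\in[0,2]^\ell:z\by\in V\}$.

From now on $\delta\le2L$ and $\mathcal S(V)\ne\emptyset$. We order the coordinates so that $y_1,\dots,y_n$ are algebraically independent on $V$.

\medskip
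\emph{Step 1: equations of small height.} Fix $j>n$. Consider the polynomials of degree at most $4\ell L$ in $y_1,\dots,y_n,y_j$, and let $N$ be the dimension of this space. One polynomial of degree at most $2L$ in these variables vanishes on $V$. Its multiples form a subspace of dimension at least $N(1-\frac1{2\ell})^\ell\ge N/2$. So vanishing on $\mathcal S(V)$ amounts to at most $N/2$ linear conditions, whose coefficients are integers of size at most $z^{4\ell L}$. By Siegel's lemma, some nonzero $G$ in this space, with integer coefficients $O(z^{4\ell L})$, vanishes on $\mathcal S(V)$.

If $G$ does not vanish on $V$, we are done. Otherwise, differentiate $G$ repeatedly in $y_j$. The last nonzero derivative is a polynomial in $y_1,\dots,y_n$, so it does not vanish on $V$. Along the way we meet a polynomial $P_j$ that vanishes on $V$ while $\partial_jP_j$ does not. We may assume that this happens for every $j>n$.

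\medskip
\emph{Step 2: a vector field.} Put $J=\prod_{j>n}\partial_jP_j$. For $\mathbf c\in\Z^n$, define the derivation
$$
\partial=\sum_{i\le n}c_i\Big(J\partial_i-\sum_{j>n}\frac J{\partial_jP_j}(\partial_iP_j)\,\partial_j\Big)
$$
of $\Z[\by]$. The derivation $\sum_{i\le n}c_i\partial_i$ of $\C(y_1,\dots,y_n)$ extends uniquely to $\C(V)$. Differentiating $P_j=0$ shows that $\partial$ agrees on $V$ with $J$ times this extension. Thus $\partial$ preserves the ideal of $V$, and its trajectories through points of $V$ stay in $V$.

If $i$ and $j$ are inequivalent, the $\mathbf c$ for which $\partial(y_i/y_j)=0$ on $V$ lie in a proper subspace. We fix $\mathbf c\in\{0,\dots,\ell^2\}^n$ outside all these subspaces.

For $|\by|\le2z$, the first derivatives of the $P_j$ are $O(z^{8\ell L})$. Each term in a coefficient of $\partial$ involves at most $\ell-1$ of them. Therefore
\begin{equation}\label{speed}
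|\partial y_i|\le\Lambda:=z^{8\ell^2L}\qquad(\by\in\C^\ell,\ |\by|\le2z,\ 1\le i\le\ell).
\end{equation}

\medskip
\emph{Step 3: the Wronskian.} Let $\mathcal I$ be a set of representatives of the blocks, and let $t=\#\mathcal I\ge2$. By induction, $\partial^p(y_i^{-k})=y_i^{-k-p}R_{i,p}$ with $R_{i,p}\in\Z[\by]$. So
$$
W:=\det\big(y_i^{t-1-p}R_{i,p}\big)_{i\in\mathcal I,\,0\le p<t}
$$
is a polynomial of bounded degree with integer coefficients. We claim that it does not vanish on $V$.

Choose a point of $V$ at which $J$, all the $y_i$, and all the $\partial(y_i/y_j)$ with $i,j$ inequivalent are nonzero. Along the trajectory of $\partial$ through this point, $(y_1,\dots,y_n)$ moves on a line with direction $\mathbf c$. Let $\Pi\subset\C^\ell$ be the preimage of that line. As $J\ne0$, the implicit function theorem shows that $V\cap\Pi$ has dimension at most $1$ near the point. The Zariski closure of the trajectory is therefore a one-dimensional component $\Gamma$ of $V\cap\Pi$, and $\deg\Gamma\le2L$ by B\'ezout's theorem.

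The $y_i$, $i\in\mathcal I$, are pairwise non-proportional on $\Gamma$, and $k\ge\kappa>\ell^3(\ell+2L)$. By Lemma \ref{indep}, the $y_i^{-k}$ are linearly independent holomorphic functions along the trajectory. Their Wronskian, which equals $W\prod_{i\in\mathcal I}y_i^{1-t-k}$, is then not identically zero. This proves the claim.

We take $W=0$ as one of our hypersurfaces. The remaining $\bd\in\mathcal S(V)$ satisfy $|W(\bd)|\ge1$.

\medskip
\emph{Step 4: $F$ grows quickly near such a point.} Put $\rho=\Lambda^{-\ell^2/2}$, so that $\rho^\ell=z^{-\kappa}$. Let $\by(s)$ be the trajectory of $\Lambda^{-1}\partial$ with $\by(0)=\bd$. By \eqref{speed}, it is holomorphic for $|s|<\frac12$ and satisfies $|\by(s)-\bd|\le|s|$. It lies in $V$ and is real for real $s$.

The functions $f_i(s)=(y_i(s)/d_i)^{-k}$ are bounded by $2^k$ on this disc. Since the ratios of coordinates within a block are constant,
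$$
\Phi(s):=F(\by(s))=\sum_{i\in\mathcal I}u_if_i(s),
$$
where $u_i=F_I(\bd)$ for the block $I$ containing $i$. Let $U=\max|u_i|$, so that $U>z^\kappa\eta$. The matrix $(f_i^{(p)}(0))_{i\in\mathcal I,\,0\le p<t}$ has bounded entries. Its determinant has absolute value
$$
\Lambda^{-t(t-1)/2}|W(\bd)|\prod_{i\in\mathcal I}d_i^{1-t}\ge z^{-\ell^2}\Lambda^{\ell/2}\rho\ge z\rho .
$$
By Cramer's rule, $|\Phi^{(p)}(0)|\gg z\rho U$ for some $p<t$. Consequently the Taylor polynomial of $\Phi$ of degree $t-1$ has absolute value $\gg z\rho^tU$ somewhere on $[0,\rho]$. The remainder there is $O(\rho^tU)$. Hence
$$
\max_{0\le s\le\rho}|\Phi(s)|\ge2\rho^\ell U>2\eta .
$$
As $|\Phi(0)|\le\eta$, we have $|\Phi(s)|=2\eta$ for some $s\in[0,\rho]$. So $\bd/z$ is within $\rho$ of a point of
$$
Y=\{\by\in(0,2]^\ell:\ z\by\in V,\ F(z\by)^2=4\eta^2\}.
$$

The set $Y$ has bounded complexity. Its dimension is at most $n-1$, because $F^2-4\eta^2$ does not vanish on $\mathcal S(V)$. We apply Lemma \ref{det} with $f=n-1$, with $m=2\ell L$, and with all monomials in $y_1,\dots,y_n$ of degree at most $m$. This is allowed, since $\rho\le z^{-3m}$ and
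$$
\binom{m+n}n=\frac{m+n}n\binom{m+f}f\ge2L\binom{m+f}f .
$$
No nonzero polynomial in $y_1,\dots,y_n$ vanishes on $V$, so the proof is complete.
\end{proof}

\subsection{Mean values}
Theorem \ref{low} needs the following known estimates. For real numbers $\xi_j$, coefficients $|\alpha_j|\le1$ and $U>0$, the Fej\'er kernel gives
\begin{equation}\label{fejer}
\frac1U\int_{-U}^U\Big|\sum_j\alpha_je(\xi_jt)\Big|^2dt\ll\#\Big\{(i,j):|\xi_i-\xi_j|\le\frac1U\Big\}\ll\frac1U\int_{-U}^U\Big|\sum_je(\xi_jt)\Big|^2dt .
\end{equation}
The middle quantity changes by a bounded factor when $U$ does. The mean value theorem for Dirichlet polynomials gives, for a fixed integer $m\ge1$,
\begin{equation}\label{mvt}
\int_{-U}^U\Big|\sum_{a\sim A}a^{it}\Big|^{2m}dt\ll(U+A^m)A^{m+\eps}.
\end{equation}
Combining \eqref{fejer}, the Cauchy--Schwarz inequality and \eqref{mvt} with $m=2$, we get (\textit{cf.} \cite{FI})
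\begin{equation}\label{ratio}
\#\Big\{a_i\sim A,\ d_i\sim z:\frac{a_1d_1^k}{a_2d_2^k}=1+O\Big(\frac1U\Big)\Big\}\ll(Az)^{1+\eps}\Big(1+\frac{A^2}U\Big)^{\frac12}\Big(1+\frac{z^2}U\Big)^{\frac12}.
\end{equation}
Finally, Robert and Sargos \cite[Theorem 2]{RS} proved that
\begin{equation}\label{RSbound}
\#\big\{d_i\sim z:|d_1^{-k}+d_2^{-k}-d_3^{-k}-d_4^{-k}|\le z^{-k}/U\big\}\ll z^{2+\eps}+z^{4+\eps}/U .
\end{equation}

\subsection{Exact relations and large divisors}
The last two lemmas serve Theorem \ref{AP}, whose notation we use. The first is essentially \cite[Theorem 1.3]{Nunes}, and we follow the proof given there.

\begin{lem}\label{exact}
Summing over squarefree $d_i\le X$ and $0<|t_i|\le X^{k+2}$, we have
$$
\sum_{t_1/d_1^k+\dots+t_\ell/d_\ell^k=0}\ \prod_{i\le\ell}\min\Big(\frac1{|t_i|},\frac H{d_i^k}\Big)\ll X^\eps H^{\frac\ell{2k}} .
$$
\end{lem}

\begin{proof}
Write $(t_i,d_i)=(v_ig_i^k,r_ig_i)$ with $g_i$ maximal. The $i$-th weight becomes $g_i^{-k}\min(1/|v_i|,H/r_i^k)$, and the sums over $g_i$ converge. Every prime factor of $r=[r_1,\dots,r_\ell]$ must divide at least two of the $r_i$. In that situation, the Fundamental Lemma of Montgomery and Vaughan \cite{MV}, in its form for $k$-th powers (see \cite[\S2.1]{GMR}), states that for functions $G_i$ on $\Z/r_i^k\Z$,
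$$
\Big|\sum_{\substack{v_i\bmod r_i^k\\ \sum v_i/r_i^k\in\Z}}\prod_iG_i(v_i)\Big|\le r^{-k}\prod_i\Big(r_i^k\sum_{v\bmod r_i^k}|G_i(v)|^2\Big)^{1/2}.
$$
Let $G_i$ be the sum of $\min(1/|v_i|,H/r_i^k)$ over a residue class. For $|v|\le r_i^k/2$ we have $G_i(v)\ll\min(1/|v|,H/r_i^k)+X^\eps r_i^{-k}$, so $r_i^k\sum|G_i|^2\ll X^\eps H$. For fixed $r_i$, the sum over the $v_i$ is thus $O(X^\eps H^{\ell/2}r^{-k})$. It is also trivially $O(X^\eps)$. The total is $\ll X^\eps\sum_r\min(1,H^{\ell/2}r^{-k})\ll X^\eps H^{\ell/2k}$.
\end{proof}

For $1\le z\le X$, let $\nu_z=\nu_z(q,a)$ be the number of $n\le X$ with $n\equiv a\pmod q$ that are divisible by $d^k$ for some $d\sim z$. We write $\sum_{q,a}$ for the sum over $q\sim Q$ and $1\le a\le q$ with $(a,q)=1$.

\begin{lem}\label{tuples}
We have $\sum_{q,a}\nu_z(\nu_z-1)\ll X^{2+\eps}z^{2-2k}$. For $3\le j\le\ell$, we have
$$
\sum_{q,a}\nu_z^\ell\ll X^\eps Q^2+H^\ell\big(Q^2z^{-(k-1)j}+z^j\big).
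$$
\end{lem}

\begin{proof}
There are $O(Xz^{1-k})$ relevant integers $n$, and two distinct ones are congruent to $O(X^\eps)$ moduli. This gives the first bound.

For the second, attach to each relevant $n$ one divisor $d(n)\sim z$ with $d(n)^k\mid n$. Given $q$ and $a$, consider sequences $n_i=a+h_iq$ ($1\le i\le j$) of integers counted by $\nu_z$. Put $d_i=d(n_i)$ and $g_i=(d_i,[d_1,\dots,d_{i-1}])$. Call the sequence good if $g_i^k\le H$ for all $i$. Each divisor $g$ of $[d_1,\dots,d_{i-1}]$ with $g^k>H$ rules out at most one value of $n_i$. So either $\nu_z\ll X^\eps$, or there are $\gg\nu_z^j$ good sequences.

Now fix $d_1,\dots,d_j$ and let $q,a$ vary. Since $(a,q)=1$, the earlier shifts determine $h_i\in[0,H]$ modulo $g_i^k$. This leaves $O(H^j/\prod g_i^k)$ choices of $h_1,\dots,h_j$. For each of them, $(a,q)$ lies in a lattice of index at least $I=[d_1,\dots,d_j]^k=\prod(d_i/g_i)^k$. The corresponding fractions $a/q$ are $I/(4Q^2)$-spaced, so there are $O(Q^2/I+1)$ of them (\textit{cf.} \cite{Greaves}). Hence the total number of good sequences is $\ll H^j(Q^2z^{-(k-1)j}+z^j)$. We multiply by $\nu_z^{\ell-j}\ll H^{\ell-j}$ to finish.
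\end{proof}

\section{Proofs of results}\label{proofs}

\subsection{Proof of Theorem \ref{dioph}}
We may assume that $z$ is large. Apply Proposition \ref{cut} to $V=\C^\ell$, intersect $V$ with each resulting hypersurface, and repeat with every irreducible component of positive dimension that contains a solution. The dimension drops at each step. By B\'ezout's theorem, all degrees remain $O_{k,\ell}(1)$. The number of varieties obtained is $O(z^{1/3})$, because
$$
\sum_{n\le\ell}\frac n{2\ell^2}=\frac{\ell+1}{4\ell}\le\frac13 .
$$

Every solution $\bd$ lies on one of these varieties $V$ with $\bd\notin\mathcal S(V)$. Thus $|F_I(\bd)|\le z^\kappa\eta$ for each block $I$ of $V$. Since $|b_i|d_i^{-k}>z^\kappa\eta$, no block is a singleton. If all blocks are pairs, then $\bd$ has the required property. Otherwise there are at most $(\ell-1)/2$ blocks. A point of $V$ is determined by one coordinate from each block, so $V$ then contains at most $z^{(\ell-1)/2}$ solutions. The number of exceptions is $\ll z^{\frac13+\frac{\ell-1}2}=z^{\frac\ell2-\frac16}$.\qed

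\subsection{Proof of Theorem \ref{main}}
We may assume that $H$ is large. Put $Z=H^{1/(k-\ell^2)}$, so that $Z^k=HZ^{\ell^2}$ and $Z\le x^{1/k}$. We have $\kappa/K=\frac23\ell^3(\frac38)^\ell<0.95$, whence $K\ge\kappa+\ell^3+\ell^2+\ell$. Therefore
\begin{equation}\label{room}
x\ge HZ^K\ge Z^{k+\kappa+\ell^3+\ell}.
\end{equation}
Let
$$
P(y)=\sum_{d\le Z}\ \sum_{0<|a|\le Z^{\ell^2}}\mu(d)c_d(a)e(ay/d^k).
$$
By Lemma \ref{trunc} and Minkowski's inequality,
$$
\|\Delta-P\|_\ell\ll Z\cdot Z^{-\ell}+\sum_{d>Z}(H/d^k)^{1/\ell}\ll Z^{1-\ell}.
$$
In the same way $\|\Delta\|_\ell\ll Z$. H\"older's inequality now gives
\begin{equation}\label{toP}
\frac1x\mathfrak M(x,H,j)=\frac1x\int_0^xP(y)^jdy+O(1)\qquad(j=2,\ell).
\end{equation}

Write $\xi_i=a_i/d_i^k$ and $w_i=\mu(d_i)c_{d_i}(a_i)$, so that $|w_i|\le1/|a_i|$. Letting $x\to\infty$ in \eqref{toP} with $j=2$ and $H$ fixed, we find that
\begin{equation}\label{sigma}
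\sigma^2:=\sum_{\xi_1+\xi_2=0}w_1w_2=C_2(H)+O(1).
\end{equation}
For $j=\ell$, we expand
\begin{equation}\label{expand}
\frac1x\int_0^xP(y)^\ell dy=\sum_{\mathbf a}\sum_{\bd}w_1\cdots w_\ell\,\frac1x\int_0^xe\big((\xi_1+\dots+\xi_\ell)y\big)dy .
\end{equation}
There are $\gamma_\ell$ partitions of the indices into pairs. For each of them, the terms with $\xi_i+\xi_j=0$ for all pairs $\{i,j\}$ sum to $\sigma^\ell$. We call these terms diagonal. We now fix $\mathbf a$ and bound the overcounting and the other terms, leaving aside the weight $|a_1\cdots a_\ell|^{-1}$.

If $\xi_i+\xi_j=0$, then $d_i$ determines $d_j$. So only $O(Z^{\ell/2-1})$ vectors $\bd$ are diagonal for two different partitions.

Put $\eta=Z^\ell/x$. The terms with $|\xi_1+\dots+\xi_\ell|>\eta$ contribute $O(Z^\ell/(x\eta))=O(1)$. By \eqref{room}, $Z^{k+\kappa}\eta\le Z^{-\ell^3}<1$, so Theorem \ref{dioph} applies with $z=Z$ and $b_i=a_i$. Apart from $O(Z^{\ell/2-1/6})$ exceptions, the remaining $\bd$ admit a partition into pairs with
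\begin{equation}\label{near}
|\xi_i+\xi_j|\le Z^{-k-\ell^3}.
\end{equation}

Dividing \eqref{near} by $|\xi_i|\ge Z^{-k}$, we see that it determines $d_i/d_j$ up to a factor $1+O(Z^{-\ell^3})$. The quotient of two such ratios has denominator at most $Z^2$, so $d_i/d_j$ is determined exactly. Thus $(d_i,d_j)=(gu,gv)$, where the coprime integers $u,v$ depend only on $a_i,a_j$, and $g\le Z/v$. If $\xi_i+\xi_j\ne0$, then
$$
|\xi_i+\xi_j|\ge(guv)^{-k}\ge(Zv)^{-k},
$$
and \eqref{near} forces $v\ge Z^{\ell^3/k}$. A non-diagonal term has at least one such pair. Hence there are $O(Z^{\ell/2-\ell^3/k})$ of these terms.

Since $k\ge6\ell^3$, this last bound dominates the others. The sum over $\mathbf a$ costs a factor $O((\log Z)^\ell)$. As $Z^{\ell/2}=H^{\ell/2k}Z^{\ell^3/2k}$ and $Z\ge H^{1/k}$, the sum \eqref{expand} equals
$$
\gamma_\ell\sigma^\ell+O\big(H^{\frac\ell{2k}}Z^{-\frac{\ell^3}{2k}}(\log Z)^\ell\big)=\gamma_\ell\sigma^\ell+O\big(H^{\frac\ell{2k}-\frac1{k^2}}\big).
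$$
The theorem follows from \eqref{toP}, \eqref{sigma} and \eqref{variance}.\qed

\subsection{Proof of Proposition \ref{RH}}
Let $R(y)=\sum_{n\le y}\mu_k(n)-y/\zeta(k)$ and $\sigma_0=(c+\frac12)/k$. Up to $O(1)$, any $h\in[0,2x]$ is a sum of $O(x^{c/k})$ positive integers not exceeding $x^{1-c/k}$. The hypothesis and H\"older's inequality therefore give
$$
\int_0^{2x}|R(y+h)-R(y)|\,dy\ll x^{1+\sigma_0+\eps}.
$$
Integrating over $h$, we see that $|R(y)-R(y')|$ has mean $O(x^{\sigma_0+\eps})$ on $[0,2x]^2$. So $I(x)=x^{-1}\int_0^x|R|$ satisfies $I(2x)\le I(x)+O(x^{\sigma_0+\eps})$, and hence $I(x)\ll x^{\sigma_0+\eps}$. It follows that
$$
\frac{\zeta(s)}{\zeta(ks)}-\frac s{(s-1)\zeta(k)}=s\int_1^\infty R(y)y^{-s-1}dy
$$
is holomorphic for $\Re s>\sigma_0$.

Suppose that $\zeta$ has a zero $\varrho$ with $\Re\varrho>\frac12+c$, and take one with $|\Im\varrho|$ minimal. Then $\zeta(\varrho/k)=0$. By the functional equation, $1-\varrho/k$ is also a zero. Its real part exceeds $1-\frac1k\ge\frac12+c$, and it is closer to the real axis than $\varrho$. This is a contradiction.\qed

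\subsection{Proof of Theorem \ref{low}}
Put $T=x/H$. In both cases $T\ge x^{2/k}$. For $y\le x$, the terms $d>(2x)^{1/k}$ contribute $O(Hx^{1/k-1})=O(1)$ to $\Delta(y)$. So it is enough to prove that $\|W\|_\ell\ll x^\eps H^{1/2k}$ for
$$
W=\sum_{d\sim z}\mu(d)\Delta_d,\qquad\tfrac12\le z\le(2x)^{1/k}.
$$
Let $N=z^k/H$, and note that $z^2\ll T$.

By Lemma \ref{trunc} and \eqref{coef}, we have $W=2\Re\sum_AW_A+R$ with $\|R\|_4\ll1$. Here $A$ runs over the powers of $2$ in $[\frac12,x^4]$, and, with $B=\max(A,N)$,
$$
W_A=\frac1B\sum_{a\sim A}S_a,\qquad S_a(y)=\sum_{d\sim z}\alpha_{a,d}\,e(ay/d^k),\qquad|\alpha_{a,d}|\le1 .
$$
From \eqref{fejer}, and \eqref{RSbound} with $U=TA/N$, we get $\|S_a\|_4^4\ll x^\eps z^2B/A$. Hence
\begin{equation}\label{L4}
\|W\|_4^4\ll x^\eps z^2=x^\eps(HN)^{2/k}.
\end{equation}
This settles the case $N\le x^\eps$. From now on $N>x^\eps$.

We claim that
\begin{equation}\label{L2}
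\|W\|_2^2\ll x^\eps z/N .
\end{equation}
If $N\le T^{1/2}$, then \eqref{fejer}, and \eqref{ratio} with $U=TA/N$, give
$$
\|W_A\|_2^2\ll x^\eps\frac{Az}{B^2}\Big(\frac BN\Big)^{1/2}\Big(\frac BA\Big)^{1/2}\le x^\eps\frac zN .
$$
If $N>T^{1/2}$, then $z/N\ll1$, and we use instead
$$
|W(y)|\le\#\{(m,d):d\sim z,\ y<md^k\le y+H\}+O(z/N).
$$
Split the count into ranges $m\sim M$, where $M\ll T/N\le N$. The mean square of one part is at most $T^{-1}$ times the number of solutions of $|m_1d_1^k-m_2d_2^k|\le H$. By \eqref{ratio} with $U=MN$, it is
$$
\ll x^\eps\frac{Mz}T\Big(\frac T{MN}\Big)^{1/2}\ll x^\eps\frac zN .
$$
This proves \eqref{L2}.

For $\ell=3$ and $k\ge3$, we conclude that
$$
\|W\|_3^3\le\|W\|_2\|W\|_4^2\ll x^\eps H^{\frac3{2k}}N^{\frac3{2k}-\frac12}\le x^\eps H^{\frac3{2k}} .
$$

Now let $\ell=4$ and $k\ge4$. The goal is $\|W\|_4^4\ll x^\eps z^2N^{-2/k}$. If $N^{k-3}\ge H$, then $z\le N^{1-2/k}$, and the goal follows from \eqref{L2} and $W\ll z$. Suppose that $N^{k-3}<H$. The hypothesis on $H$ gives $T^{k-2}\ge H^{2(k-1)/(k-3)}\ge H^2N^4$, that is,
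\begin{equation}\label{cond}
z^4T^{\frac2k-1}\le z^2N^{-2/k}.
\end{equation}

Apply the Cauchy--Schwarz inequality in $a$ and expand $|S_a|^2$. This gives $|W_A|^2\ll z+\sum_h|G_{A,h}|$, where $h$ runs over the powers of $2$ in $[\frac12,z]$ and
$$
G_{A,h}(y)=\frac A{B^2}\sum_{a\sim A}\ \sum_{\substack{d_1,d_2\sim z\\ d_2-d_1\sim h}}\alpha_{a,d_1}\overline{\alpha_{a,d_2}}\,e(a\xi y),\qquad\xi=d_1^{-k}-d_2^{-k}\asymp hz^{-k-1}.
$$
Thus $W^2\ll x^\eps(z+G)$ with $G=R^2+\sum_{A,h}|G_{A,h}|$. Treating the cases $G\le z$ and $G>z$ separately, we get $W^4\ll x^\eps(zW^2+G^2)$. The first term is acceptable by \eqref{L2}. It remains to bound $\|G_{A,h}\|_2^2$.

Put $U=TAh/(Bz)\le T$. The inequality $|a\xi-a'\xi'|\le1/x$ implies $\log(a\xi/a'\xi')\ll1/U$. Using both halves of \eqref{fejer}, we obtain
$$
\|G_{A,h}\|_2^2\ll\frac{A^2}{B^2U}\int_{-U}^U|\mathcal A(t)\mathcal G(t)|^2dt,\qquad\mathcal A(t)=\frac1B\sum_{a\sim A}a^{it},\quad\mathcal G(t)=\sum_{d_1,d_2}\xi^{it}.
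$$
If $\log(\xi/\xi')\ll1/U$, then $\xi-\xi'\ll z^{-k}B/(TA)$. So \eqref{fejer} and \eqref{RSbound} give $U^{-1}\int_{-U}^U|\mathcal G|^2\ll x^\eps z^2B/A$. The $t$ with $|\mathcal A(t)|\le N^{-1/k}$ therefore contribute $O(x^\eps z^2N^{-2/k})$.

For the other $t$ we use $\mathcal G(t)\ll zh$. Let $m$ be the integer with $N^{m-1}<T\le N^m$; it is bounded in terms of $\eps$. By \eqref{mvt}, these $t$ contribute
$$
\ll\frac{z^4}TN^{\frac{2(m-1)}k}\int_{-T}^T|\mathcal A(t)|^{2m}dt\ll x^\eps z^4T^{\frac2k-1}\,\frac{(T+A^m)A^m}{B^{2m}}\ll x^\eps z^4T^{\frac2k-1}.
$$
This is acceptable by \eqref{cond}.\qed

\subsection{Proof of Theorem \ref{AP}}
Replacing $X$ by $\lfloor X\rfloor+\frac12$ changes $E(X,q,a)$ by $O(1)$, and we do so. Let $\bar d$ denote the inverse of $d$ modulo $q$. For $1\le Z\ll X$, the identity \eqref{conv} gives
\begin{equation}\label{split}
E(X,q,a)=E_Z+O\Big(HZ^{1-k}+X^\eps\sum_z\nu_z\Big),
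\end{equation}
where $z$ runs over the numbers $2^iZ\le X^{1/k}$ with $i\ge0$, and
$$
E_Z=\sum_{\substack{d\le Z\\(d,q)=1}}\mu(d)\bigg(\psi\Big(-\frac{a\bar d^k}q\Big)-\psi\Big(\frac X{qd^k}-\frac{a\bar d^k}q\Big)\bigg).
$$

The arguments of $\psi$ are at distance at least $1/(2qd^k)$ from $\Z$. So, with an error $O(1)$, we may truncate the Fourier series at $|t|\le X^{k+2}$. The coefficient of $e(-ta\bar d^k/q)$ does not depend on $a$, and its absolute value is at most $\min(1/|t|,H/d^k)$.

Take the $\ell$-th power and sum over $a$. This produces Ramanujan sums, bounded by $(q,v)$, where $v=(d_1\cdots d_\ell)^k\sum_it_id_i^{-k}$. If $v\ne0$, then $\sum_{q\sim Q}(q,v)\ll X^\eps Q$. The terms with $v=0$ are covered by Lemma \ref{exact}. Hence
\begin{equation}\label{EZ}
\sum_{q,a}E_Z^\ell\ll X^\eps\big(Q^2H^{\frac\ell{2k}}+QZ^\ell\big).
\end{equation}
It remains to choose $Z$ so that $QZ^\ell$ and the error terms in \eqref{split} are acceptable.

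In case (a) we have $Q\gg X^{\ell/2k}$, and we may assume $\ell\le2k$. Take $Z=(XH)^{1/2k}$. Then $QZ^\ell\ll Q^2H^{\ell/2k}$ and $HZ^{1-k}=ZQ^{-1/2}\ll H^{1/2k}$. For $z\ge Z$ we have $z^k\ge H$, so $\nu_z\ll z$. The first bound of Lemma \ref{tuples} gives
$$
\sum_{q,a}\nu_z^\ell\ll Q^2+X^{2+\eps}z^{\ell-2k}\le Q^2+X^\eps QZ^\ell ,
$$
as required.

In case (b), take $Z=H^{1/(k-1)}$, so that $HZ^{1-k}=1$. We have
$$
Z^\ell H^{-\frac\ell{2k}}=H^{\frac{\ell(k+1)}{2k(k-1)}}\ll Q^{\frac{4(k+1)}{4k^2-1}}\le Q,
$$
so \eqref{EZ} is acceptable. Put $Y=Q^{6/(2k+1)}$. Given $z\ge Z$, let $j$ be the largest integer in $[3,\ell]$ with $z^j\le Y$, or $j=2$ if there is none. By Lemma \ref{tuples}, using its first bound and $\nu_z\ll H$ when $j=2$,
$$
\sum_{q,a}\nu_z^\ell\ll X^\eps\big(Q^2+H^\ell Y+H^\ell Q^2z^{-(k-1)j}\big).
$$
If $j=\ell$, the last term is at most $Q^2$. Otherwise $z^j>Y^{j/(j+1)}\ge Y^{2/3}$, and the last term is at most $H^\ell Q^2Y^{-2(k-1)/3}=H^\ell Y$. Finally, condition (b) says precisely that $H^\ell Y\le Q^2H^{\ell/2k}$. This completes the proof.\qed

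\end{document}
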